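\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{A Short Proof of the Nondegeneracy of Coplanar $k$--Unduloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a coplanar $k$--unduloid carries no nonzero
$L^2$ Jacobi field. This contains the dimension bounds of Korevaar,
Kusner and Ratzkin, and recovers the nondegeneracy theorem they later
obtained with Gro\ss e-Brauckmann and Sullivan. Our one tool is the
closed form $\nu\,{*du}-u\,{*d\nu}$ built from a Jacobi field $u$ and
the Gauss map $\nu$. The proof needs no conjugate cousin, classifying
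map or index theorem. In genus $g$ it bounds the dimension of the space
of $L^2$ Jacobi fields by $3g$.
\end{abstract}

\section{Introduction}

Let $f:\Sigma\rightarrow\R^3$ be a surface of constant mean curvature
$1$ (CMC), with inner unit normal $\nu$ and second fundamental form $A$.
A normal variation $u\nu$ leaves the mean curvature unchanged to first
order exactly when
$$\calL_f u := \Delta u+|A|^2u=0,$$
and such a function $u$ is called a {\em Jacobi field}. The components
$\nu_1,\nu_2,\nu_3$ of the normal, which come from translations, are
the basic examples.

Our surfaces will be connected, complete, noncompact and of finite
topology. They will also be {\em Alexandrov-immersed}: $f$ extends to
a proper immersion of a three-manifold which has boundary $\Sigma$ and
lies on the side to which $\nu$ points. Such a surface has $k\geq2$
ends, by Meeks \cite{M}, and each end approaches a Delaunay unduloid
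(possibly a cylinder), by Korevaar, Kusner and Solomon \cite{KKS}. The
surface is {\em coplanar} if one plane contains the axes of all these
unduloids, and it is a {\em coplanar $k$--unduloid} if in addition it
has genus zero. Gro\ss e-Brauckmann, Kusner and Sullivan
\cite{GKS1,GKS2} classified coplanar $k$--unduloids by means of
polygons with $k$ vertices in $S^2$.

\begin{defn}
Let $\calV$ be the space of Jacobi fields in $L^2(\Sigma)$. The surface
is nondegenerate if $\calV=\{0\}$.
\end{defn}

Kusner, Mazzeo and Pollack \cite{KMP} showed that the CMC moduli space
is a real-analytic manifold near each nondegenerate surface. Korevaar,
Kusner and Ratzkin \cite{KKR} bounded the dimension of $\calV$ for
coplanar $k$--unduloids, and the following sharper statement was then
proved by Gro\ss e-Brauckmann, Korevaar, Kusner, Ratzkin and Sullivan
\cite{GKKRS}. The purpose of this paper is to give it an elementary
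proof.

\begin{thm}\label{main-thm}
Every coplanar $k$--unduloid is nondegenerate.
\end{thm}

Since $k\geq2$, and since $k$ vectors can span $\R^3$ only if
$k\geq3$, the main theorem of \cite{KKR} follows at once.

\begin{cor}\label{bound-cor}
On a coplanar $k$--unduloid, $\dim\calV\leq k-2$. If the vertices of
the classifying polygon span $\R^3$, then $\dim\calV\leq k-3$.
\end{cor}

We follow a plan which Cos\'in and Ros \cite{CR} used for minimal
surfaces and which \cite{KKR} brought to the CMC setting. A coplanar
surface has a mirror plane, so a Jacobi field splits into an odd
(Dirichlet) part and an even (Neumann) part. Odd fields are controlled
by comparison with the translation perpendicular to the mirror, and one
tries to turn even fields into odd ones by a conjugation.

In \cite{KKR} the conjugation is the linearization of the
correspondence between CMC surfaces and their minimal cousins in $S^3$.
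The resulting vector field rotates as it passes around an end, so the
conjugate of an even field is odd only under additional linear
conditions. Counting these conditions gives Corollary \ref{bound-cor}.
The proof of Theorem \ref{main-thm} in \cite{GKKRS} is indirect: it
uses the same conjugation to show that the differential of the
classifying map is injective, and then compares dimensions with an
equivariant form of the relative index theorem of \cite{KMP}.
Conjugations of Jacobi fields for other pairs of surfaces have recently
been constructed by Espinar and P\'erez \cite{EP}.

We conjugate instead by the quadrature
$$dX=\nu\,{*du}-u\,{*d\nu},\qquad w=\langle X,\nu\rangle.$$
There is no rotation term here, and in genus zero every even
$u\in\calV$ has an odd conjugate $w$. After a constant is added to $X$,
this conjugate vanishes. That makes $u^2+|X|^2$ constant, and looking
along one end shows that the constant is zero.

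The quadrature has the form of Lelieuvre's classical formulas for
infinitesimal bendings (see \cite{E}). It is also an explicit form of
the {\em inverse} of the cousin conjugation, as we check in Appendix
\ref{compare-app}. What we add is the observation that conjugating in
this direction meets no obstruction, together with the conservation law
that finishes the proof. Apart from standard facts about linear
elliptic equations, the proof of Theorem \ref{main-thm} quotes only the
asymptotics and symmetry theorems of \cite{KKS}, on which the earlier
proofs also rest.

Section \ref{notation} states these two theorems and fixes notation.
We construct the conjugate field in Section \ref{conj-sec} and prove
Theorem \ref{main-thm} in Section \ref{proof-sec}. Section
\ref{questions} treats positive genus.

\section{Notation and conventions}\label{notation}

We give $\Sigma$ the induced metric, with area form $da$ and Hodge star
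$*$. For functions $\phi$ and one-forms $\alpha,\beta$ we have
$$d{*d\phi}=\Delta\phi\,da,\qquad {**\alpha}=-\alpha,\qquad
\alpha\wedge{*\beta}=\beta\wedge{*\alpha}.$$
These operations act componentwise on $\R^3$--valued objects. The
letter $C$ denotes constants which may depend on $f$ and $u$, and $R$
is the reflection $(x,y,z)\mapsto(x,y,-z)$.

The following results are due to \cite{KKS}; see the introduction of
\cite{GKS2} for their statement in the Alexandrov-immersed setting.

\begin{thm}\label{kks-thm}
Let $f:\Sigma\rightarrow\R^3$ be a coplanar CMC surface.
\begin{itemize}
\item[(a)] Each end is a normal graph over half of an unduloid, and the
graphing function decays exponentially along with its derivatives.
\item[(b)] After a rigid motion, the axes of these unduloids lie in the
$xy$ plane, and $\Sigma$ has an orientation-reversing isometric
involution $\tau$ with $f\circ\tau=Rf$ and $\nu\circ\tau=R\nu$. The
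fixed curves $\Gamma$ of $\tau$ divide $\Sigma$ into two open halves
$\Sigma^\pm$, with $\nu_3<0$ on $\Sigma^+$, $\nu_3>0$ on $\Sigma^-$,
and $\nu_3=0$ on $\Gamma$.
\end{itemize}
\end{thm}

We call a function $\phi$ {\em even} if $\phi\circ\tau=\phi$ and
{\em odd} if $\phi\circ\tau=-\phi$. The even and odd parts of a field
in $\calV$ again lie in $\calV$.

By (a), each end has coordinates $(t,\theta)\in[0,\infty)\times S^1$,
where $t$ is distance along the axis. In these coordinates the metric
is uniformly equivalent to $dt^2+d\theta^2$, and $|A|$ and the
coefficients of $\calL_f$ are bounded, the latter together with their
derivatives. We set $t=0$ on the compact remainder of $\Sigma$. Then
$t$ is a proper Lipschitz function, and $\{t\leq r\}$ has area $O(r)$.

On an unduloid with horizontal axis, the normal takes both values
$\pm e_3$ on every neck (on every circular cross-section, for a
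cylinder). Fix one end of $\Sigma$. By (a), (b) and the intermediate
value theorem, it contains circles $\{t=t_n\}$, with
$t_n\rightarrow\infty$, on which there are points $p_n$ and $q_n$ with
\begin{equation}\label{points}
p_n\in\Gamma,\qquad \nu_3(q_n)=1/2.
\end{equation}

\begin{lemma}\label{decay-lemma}
For $u\in\calV$ and $s\geq1$, let $m(s)$ be the maximum of $|u|+|du|$
on $\{t=s\}$. Then $m(s)\rightarrow0$ as $s\rightarrow\infty$, and
$\int_1^r m\,ds=o(\sqrt r)$ as $r\rightarrow\infty$.
\end{lemma}

{\bf Proof}: Interior elliptic estimates give
$m(s)^2\leq C\int_{\{|t-s|<1\}}u^2\,da$. Hence $m$ tends to zero and is
square integrable. By the Cauchy--Schwarz inequality,
$\int_b^r m\leq\sqrt r\,(\int_b^\infty m^2)^{1/2}$, and the last factor
is as small as we please for large $b$.
\hfill$\square$

\section{The conjugate Jacobi field}\label{conj-sec}

To a Jacobi field $u$ we associate the $\R^3$--valued one-form
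\begin{equation}\label{omega-def}
\omega:=\nu\,{*du}-u\,{*d\nu}.
\end{equation}

\begin{prop}\label{conj-prop}
The form $\omega$ is closed. If $X:\Sigma\rightarrow\R^3$ satisfies
$dX=\omega$, then $w:=\langle X,\nu\rangle$ is a Jacobi field. If
moreover $w\equiv0$, then $u^2+|X|^2$ is constant.
\end{prop}

{\bf Proof}: Since $u$ and $\nu$ both satisfy the Jacobi equation,
$d\omega=(\nu\Delta u-u\Delta\nu)\,da=0$.

From $|\nu|=1$ we get $\langle\omega,\nu\rangle={*du}$, so
$dw={*du}+\langle X,d\nu\rangle$. Applying $*$ gives
\begin{equation}\label{star-dw}
{*dw}=-du+\langle X,{*d\nu}\rangle.
\end{equation}
Now take the exterior derivative:
$$\Delta w\,da=\sum_i\omega_i\wedge{*d\nu_i}
+\langle X,\Delta\nu\rangle\,da.$$
The sum vanishes, because $\sum_i\nu_i\,{*d\nu_i}=0$ and
${*d\nu_i}\wedge{*d\nu_i}=0$. The last term is $-|A|^2w\,da$, and so
$\calL_fw=0$.

Finally, if $w\equiv0$, then (\ref{star-dw}) reads
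$du=\langle X,{*d\nu}\rangle$. Thus
$$\langle X,dX\rangle=w\,{*du}-u\langle X,{*d\nu}\rangle=-u\,du,$$
which says that $d(u^2+|X|^2)=0$.
\hfill$\square$

\section{The proof of the main theorem}\label{proof-sec}

Let $f$ be a coplanar CMC surface, placed as in Theorem \ref{kks-thm}.
Its genus will matter only in the last paragraph of this section.

\subsection{Dirichlet Jacobi fields}

For bounded fields the next proposition appears in \cite{KKR}. We prove
it by the cutoff argument of Berestycki, Caffarelli and Nirenberg
\cite{BCN}, which allows some growth.

\begin{prop}\label{dirichlet-prop}
An odd Jacobi field $w$ with $w=o(\sqrt t)$ as $t\rightarrow\infty$ is
a constant multiple of $\nu_3$. Consequently, every $u\in\calV$ is
even.
\end{prop}

{\bf Proof}: The function $-\nu_3$ is positive and superharmonic on
$\Sigma^+$ and zero on $\Gamma$, so $d\nu_3\neq0$ along $\Gamma$ by the
Hopf boundary point lemma. As $w$ also vanishes on $\Gamma$, the
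quotient $\phi=w/\nu_3$ extends smoothly to all of $\Sigma$. It
satisfies
$$\Div(\nu_3^2\nabla\phi)=\nu_3\Delta w-w\Delta\nu_3=0.$$
Let $\chi$ equal $1$ for $t\leq r$, equal $2-t/r$ for $r\leq t\leq2r$,
and vanish for $t\geq2r$. Multiply the equation by $\chi^2\phi$ and
integrate by parts to get
$$\int\chi^2\nu_3^2|\nabla\phi|^2
=-2\int\langle\chi\nu_3\nabla\phi,\,w\nabla\chi\rangle.$$
The Cauchy--Schwarz inequality then gives
$$\int\chi^2\nu_3^2|\nabla\phi|^2\leq4\int w^2|\nabla\chi|^2.$$
On the right, $w^2=o(r)$ and $|\nabla\chi|^2=O(r^{-2})$ on a set of
area $O(r)$, so the integral tends to zero as $r\rightarrow\infty$.
Hence $\nabla\phi=0$ on the dense set $\Sigma\setminus\Gamma$, and
$\phi$ is constant.

The odd part of a field $u\in\calV$ tends to zero on the ends, by Lemma
\ref{decay-lemma}, so it equals $c\nu_3$ for some $c$. Evaluating at
the points $q_n$ of (\ref{points}) shows that $c=0$.
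\hfill$\square$

\subsection{Neumann Jacobi fields}

Let $u\in\calV$, and define $\omega$ by (\ref{omega-def}). Since
$|d\nu|=|A|$ is bounded,
\begin{equation}\label{omega-bound}
|\omega|\leq C\,m(t)\qquad\mbox{for }t\geq1.
\end{equation}
The field $u$ is even by Proposition \ref{dirichlet-prop}, and $\tau^*$
anticommutes with $*$ because $\tau$ reverses orientation. Therefore
\begin{equation}\label{omega-parity}
\tau^*\omega=-R\omega.
\end{equation}

\begin{prop}\label{neumann-prop}
The period of $\omega$ around each end is zero. If $\omega$ is exact,
then $u\equiv0$.
\end{prop}

{\bf Proof}: The integral of the closed form $\omega$ over the circle
$\{t=s\}$ in a given end does not depend on $s$. By
(\ref{omega-bound}) it tends to zero, so it is zero.

Now suppose $\omega=dX$. By (\ref{omega-parity}), the map
$-RX\circ\tau$ is another primitive of $\omega$. Averaging the two, we
may assume that
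$$X\circ\tau=-RX.$$
Then $X$ is vertical along $\Gamma$, and the Jacobi field
$w=\langle X,\nu\rangle$ is odd. Integrating (\ref{omega-bound}) along
the ends and using Lemma \ref{decay-lemma}, we find
$|w|\leq|X|=o(\sqrt t)$. So $w=c\nu_3$ by Proposition
\ref{dirichlet-prop}. Replace $X$ by $X-ce_3$. This primitive is still
vertical along $\Gamma$, and now $\langle X,\nu\rangle\equiv0$. By
Proposition \ref{conj-prop}, $u^2+|X|^2$ is constant.

We evaluate this constant at the points $q_n$. The vector $X(p_n)$ is
vertical, and
$$|X(q_n)-X(p_n)|\leq C\,m(t_n)\rightarrow0,$$
so the horizontal part of $X(q_n)$ tends to zero. Its vertical part
does as well, because $\langle X,\nu\rangle=0$ and $\nu_3(q_n)=1/2$.
Since also $u(q_n)\rightarrow0$, the constant is zero, and $u\equiv0$.
\hfill$\square$
\vskip .1in

If $\Sigma$ has genus zero, the loops around the ends generate its
first homology. So $\omega$ is exact for every $u\in\calV$, and
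Proposition \ref{neumann-prop} gives $\calV=\{0\}$. This proves Theorem
\ref{main-thm}, and with it Corollary \ref{bound-cor}.

\section{Extensions and open questions}\label{questions}

It was asked in \cite{KKR} whether conjugation can bound $\dim\calV$
on coplanar surfaces of positive genus. Proposition \ref{neumann-prop}
gives a bound which does not involve the number of ends.

\begin{thm}\label{genus-thm}
On a coplanar CMC surface of genus $g$, we have $\dim\calV\leq3g$.
\end{thm}

{\bf Proof}: Let $\bar\Sigma$ be the closed surface obtained by adding
a point at each end, and extend $\tau$ to it. By Proposition
\ref{neumann-prop}, the periods of $\omega$ define an injective linear
map
$$\calV\rightarrow H^1(\bar\Sigma;\R)^3,\qquad
u\mapsto([\omega_1],[\omega_2],[\omega_3]).$$
By (\ref{omega-parity}), the first two classes lie in the
$(-1)$--eigenspace of $\tau^*$ and the third lies in the
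$(+1)$--eigenspace. Since $\tau^*$ changes the sign of the intersection
form, both eigenspaces are isotropic, and so each has dimension at most
$g$.
\hfill$\square$
\vskip .1in

We do not know whether these periods can be nonzero. Must they vanish,
so that coplanar surfaces of every genus are nondegenerate? In another
direction, the conjugate field $w$ is globally defined for each
$u\in\calV$ on any $k$--unduloid of genus zero, coplanar or not. Is
there a substitute for Proposition \ref{dirichlet-prop} which
identifies $w$ when there is no mirror plane?

\appendix

\section{Comparison with the cousin conjugation}\label{compare-app}

This appendix, which is not used above, relates $X$ to the construction
in \cite{KKR,GKKRS}. Identify $\R^3$ with the imaginary quaternions,
and let $J$ be the complex structure of $\Sigma$. Then
${*\alpha}=-\alpha\circ J$ and $\nu\,df=-df\,\nu=df\circ J$. On a
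simply connected domain, the minimal cousin $\tilde f$ in $S^3$ solves
$d\tilde f=\tilde f\,df\circ J$ and has normal $\tilde f\nu$. According
to Section 3.1 of \cite{GKKRS}, a variation field $V$ of $f$ is
recovered from its cousin $\tilde V$ by
$$dV=-\tilde f^{-1}\bigl(d\tilde V\circ J+\tilde V\,df\bigr)
+df\circ\dot J\circ J,$$
where $\dot J$ is the induced variation of $J$.

Take $\tilde V=u\tilde f\nu$, and write $d\nu=-df\circ(B+I)$ with $B$
trace-free. Then $d(\tilde f\nu)=-\tilde f\,df\circ B$, so the shape
operator $\tilde A$ of the cousin satisfies $J\tilde A=B$, and
$\dot J=-2uJ\tilde A=-2uB$. Substituting,
$$dV=-\nu\,du\circ J-u\,df\circ(B+I)\circ J
=\nu\,{*du}-u\,{*d\nu}.$$
Thus $V=X$ up to a constant. The earlier proofs carry $u$ from $\R^3$
to $S^3$. Ours amounts to regarding the same function $u$ as a Jacobi
field on the cousin and carrying it from $S^3$ to $\R^3$, where the
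constants of integration are ordinary translations.

\begin{thebibliography}{GKKRS}

\bibitem[BCN]{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg.
{\em Further qualitative properties for elliptic equations in unbounded
domains}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25:69--94, 1997.

\bibitem[CR]{CR} C. Cos\'in and A. Ros. {\em A Plateau problem at
infinity for properly immersed minimal surfaces with finite total
curvature}. Indiana Univ. Math. J. 50:847--879, 2001.

\bibitem[E]{E} L. P. Eisenhart. {\em A Treatise on the Differential
Geometry of Curves and Surfaces}. Ginn, 1909.

\bibitem[EP]{EP} J. M. Espinar and J. P\'erez. {\em Frobenius
conjugation and Jacobi functions for minimal immersions in
$\mathbb{S}^3$ and CMC $1$ immersions in $\R^3$}. arXiv:2610.04484,
2026.

\bibitem[GKKRS]{GKKRS} K. Gro\ss e-Brauckmann, N. Korevaar, R. Kusner,
J. Ratzkin and J. Sullivan. {\em Coplanar $k$-unduloids are
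nondegenerate}. Int. Math. Res. Not. 2009:3391--3416. arXiv:0712.1865.

\bibitem[GKS1]{GKS1} K. Gro\ss e-Brauckmann, R. Kusner and J. Sullivan.
{\em Triunduloids: Embedded constant mean curvature surfaces with three
ends and genus zero}. J. Reine Angew. Math. 564:35--61, 2003.

\bibitem[GKS2]{GKS2} K. Gro\ss e-Brauckmann, R. Kusner and J. Sullivan.
{\em Coplanar constant mean curvature surfaces}. Comm. Anal. Geom.
15:985--1023, 2007. arXiv:math/0509210.

\bibitem[KKR]{KKR} N. Korevaar, R. Kusner and J. Ratzkin. {\em On the
nondegeneracy of constant mean curvature surfaces}. Geom. Funct. Anal.
16:891--923, 2006. arXiv:math/0407153.

\bibitem[KKS]{KKS} N. Korevaar, R. Kusner and B. Solomon. {\em The
structure of complete embedded surfaces with constant mean curvature}.
J. Differential Geom. 30:465--503, 1989.

\bibitem[KMP]{KMP} R. Kusner, R. Mazzeo and D. Pollack. {\em The moduli
space of complete embedded constant mean curvature surfaces}. Geom.
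Funct. Anal. 6:120--137, 1996.

\bibitem[M]{M} W. H. Meeks III. {\em The topology and geometry of
embedded surfaces of constant mean curvature}. J. Differential Geom.
27:539--552, 1988.

\end{thebibliography}
\end{document}
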